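\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Asymptotically Optimal Contention Resolution\\ for $b$-Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study \emph{contention resolution for $b$-matchings}. Every vertex of a graph has capacity at least $b$, edges are active independently, and the capacities are respected in expectation. A scheme must accept a feasible set of active edges. Its \emph{loss} is the largest probability that an edge is rejected, given that it is active. For a single vertex the optimal loss is known and is of order $1/\sqrt b$. For graphs, the known schemes lose twice as much, once for each endpoint.

We close this gap. In simple graphs, the optimal loss is $1+o(1)$ times the optimal loss for a single vertex as $b\to\infty$. This holds offline, in random order and in adversarial order; in the first two models the loss is $(1+o(1))/\sqrt{2\pi b}$. The result extends to linear hypergraphs of slowly growing rank $k$. For every $k$ we also determine the optimal offline and random-order loss up to a constant factor, and show that it starts to grow at $k\approx\log b$.

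The main ingredient is a product rule for the probability of dumping an edge, under which one rejection serves all the vertices of the edge.
\end{abstract}

\section{Introduction}

Many allocation problems ask for a $b$-matching: a set of requests, each needing one unit of a few resources, such that no resource is used beyond its capacity. When the requests are random, a standard approach is to solve a linear program in which the capacities hold in expectation, and to round its solution with a \emph{contention resolution scheme} \cite{CVZ,FSZ,AW}. For a single resource the best possible schemes are known \cite{Yan,KS,JMZ}. Once a request needs two resources, the optimal guarantees are in general unknown \cite{MMG,MMN,MMZ}.

Most work on this question concerns unit capacities. In this paper we consider large capacities, where the guarantee tends to $1$ and the problem is to find the leading term of the loss. We solve this problem for simple graphs in the three standard arrival models.

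\subsection{Definitions and Notation}

We are given a hypergraph $H=(V,E)$ of \emph{rank} at most $k$, meaning that each edge has at most $k$ vertices. We assume $k\ge2$. The hypergraph is \emph{linear} if two distinct edges share at most one vertex; in particular, simple graphs are linear. Let $\delta(v)$ be the set of edges containing $v$. The input also specifies the following.
\begin{itemize}
\item An integer \emph{capacity} $b_v\ge b$ for each vertex $v$.
\item A probability $x_e\in(0,1]$ for each edge $e$, with $x(\delta(v))\le b_v$ for all $v$. Here $x(F):=\sum_{e\in F}x_e$ is the \emph{load} of a set $F$ of edges.
\end{itemize}
Each edge $e$ is \emph{active} independently with probability $x_e$, and $X_e$ is the indicator of this event. A scheme accepts a set of active edges containing at most $b_v$ edges of each $\delta(v)$. An \emph{offline} scheme sees all the $X_e$ in advance. An online scheme sees them one at a time and decides immediately and irrevocably. The arrival order is either uniformly \emph{random} or \emph{adversarial}. An adversarial order is fixed in advance and is not known to the scheme.

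\begin{definition}[Loss]
A scheme has \emph{loss} at most $\lambda$ if $\Pr[e\text{ is accepted}\mid X_e=1]\ge1-\lambda$ for every edge $e$; that is, if it is $(1-\lambda)$-selectable. The \emph{optimal loss} for a class of instances is the infimum of the values $\lambda$ achievable on all of them.
\end{definition}

For a single vertex of capacity $b$, the optimal offline loss is
\[
\beta_b:=\frac{e^{-b}b^b}{b!}=\frac{1-o(1)}{\sqrt{2\pi b}}
\]
\cite{Yan,KS}. In adversarial order, Alaei \cite{Alaei} achieved loss $1/\sqrt{b+3}$. Jiang, Ma and Zhang \cite{JMZ} determined the optimal loss, which we denote by $\alpha_b$. They show that $\alpha_b$ is non-increasing in $b$, and that it is attained by a scheme which need not know the order. By Stirling's formula,
\begin{equation}\label{eq:alpha}
\frac1{3\sqrt b}\le\beta_b\le\alpha_b\le\frac1{\sqrt b}.
\end{equation}

A star shows that $\beta_b$ and $\alpha_b$ are lower bounds for graphs as well. In the other direction, one can run a separate scheme at every vertex and accept an edge when all its vertices do \cite{CVZ,FSZ}. This has loss about $k\beta_b$ offline and $k\alpha_b$ online. For large $k$ it is better to discard edges independently, which gives loss $O(\sqrt{(\log k)/b})$; see \cite{AMW}. Thus, already for simple graphs, there is a factor of $2$ between the bounds. We are not aware of any earlier improvement of this factor for large $b$.

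\subsection{Our Results}

Our main result is that the lower bounds are the right ones. All asymptotic statements are for $b\to\infty$.

\begin{theorem}\label{thm:random}
For linear hypergraphs of rank $k=o(\log b)$, and in particular for simple graphs, the optimal loss is $(1+o(1))/\sqrt{2\pi b}$, both offline and in random order.
\end{theorem}

The idea is as follows (see Section~\ref{sec:random}). An overloaded vertex has to get rid of about $\sqrt b$ of its roughly $b$ active edges, and it does not matter which ones. It should therefore give up edges whose other endpoint is overloaded too. Suppose that $u$ and $v$ ask for the edge $uv$ to be dumped with probabilities $g_u$ and $g_v$, which are independent random variables with the same mean $\mu$. Separate schemes would dump the edge with probability about $g_u+g_v$. We dump it with probability
\[
g_ug_v/\mu .
\]
Given everything that happens at $v$, this has expectation $g_v$, and likewise for $u$. So each endpoint gets what it asked for, on average over its many edges. Yet the edge is dumped with overall probability $\mu$ rather than $2\mu$.

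The same rule applies in adversarial order, once the rejections of an optimal single-vertex scheme have been spread out in time (see Section~\ref{sec:adv}).

\begin{theorem}\label{thm:adv}
For linear hypergraphs of rank $k\le\frac{\ln b}{20\ln\ln b}$, and in particular for simple graphs, the optimal loss in adversarial order is $(1+o(1))\alpha_b$. More precisely, it lies between $\alpha_b$ and $\alpha_b+O\big(b^{-1/2-1/(16k)}\sqrt{\ln b}\big)$.
\end{theorem}

Some bound on the rank is needed. The next theorem gives the dependence on $k$ over its whole range (see Section~\ref{sec:allranks}). In particular, Theorem~\ref{thm:random} fails once $k$ is a large constant times $\log b$.

\begin{theorem}\label{thm:rank}
For all sufficiently large $b$ and all $k\ge2$, the optimal loss for linear hypergraphs of rank $k$, both offline and in random order, is
\[
\Theta\Big(\min\Big\{1,\sqrt{\ln(2+k/\ln b)/b}\Big\}\Big).
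\]
\end{theorem}

Finally, parallel edges do no harm unless they carry a large part of the load (see Section~\ref{sec:parallel}).

\begin{theorem}\label{thm:parallel}
Fix $k$ and $\eps\in(0,\frac12]$. For arbitrary hypergraphs of rank $k$ with $x(\delta(u)\cap\delta(v))\le b^{1-\eps}$ for all $u\ne v$, the optimal offline and random-order loss is $(1+o(1))/\sqrt{2\pi b}$. For unrestricted bipartite multigraphs it is at least $(1+c-o(1))/\sqrt{2\pi b}$, where $c>0$ is a constant.
\end{theorem}

All our schemes use polynomially many arithmetic operations (see Appendix~\ref{app}). The results are asymptotic, and do not improve the known bounds for small capacities such as $b=1$.

\subsection{Applications}

We describe two consequences for simple graphs. Both follow from standard reductions.

\medskip\noindent\textbf{Prophet inequalities.} Edges with independent random values arrive online, and we must select a $b$-matching. A scheme with loss $\lambda$ earns a $1-\lambda$ fraction of the ex-ante relaxation \cite{FSZ}. We therefore obtain the ratio $1-(1+o(1))\alpha_b$ in adversarial order and $1-(1+o(1))/\sqrt{2\pi b}$ in random order. Against this benchmark, selling pairs of goods is asymptotically no harder than selling copies of one good.

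\medskip\noindent\textbf{Stochastic $b$-matching.} Edge $e$ has weight $w_e$, exists with probability $p_e$, and must be taken if a probe shows that it exists. Let $y\in[0,1]^E$ maximize $\sum_ew_ep_ey_e$ subject to $\sum_{e\in\delta(v)}p_ey_e\le b_v$, and run the scheme of Theorem~\ref{thm:random} with $x_e=p_ey_e$. The scheme knows whether it would accept $e$ before it sees $X_e$. If it would, we probe $e$ with probability $y_e$. Otherwise we only simulate the probe, as in \cite{ABGSSX}. This earns a $1-(1+o(1))/\sqrt{2\pi b}$ fraction of the LP value, and hence of the expected optimum in hindsight.

\subsection{Other Related Work}

Contention resolution was introduced by Chekuri, Vondr\'ak and Zenklusen \cite{CVZ}. The adversarial-order and random-order versions are due to \cite{FSZ} and \cite{AW}. For unit capacities, graphs are studied in \cite{EFGT,MMG,MMN}, hypergraphs in \cite{MMZ}, and the more general matchoids in \cite{MNV}. A reference point in this literature is the \emph{independence benchmark}, the guarantee obtained if the endpoints of an edge block it independently \cite{EFGT,MMN}. Our results show that, for large capacities, independent blocking loses twice as much as is necessary.

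Discarding an element with a probability calibrated to give an exact marginal is a well-known technique, called attenuation or dumping \cite{Alaei,Ma,ABGSSX,EFGT}. We use such a calibration to give the vertices of an edge a common mean. Our concentration argument uses Finner's inequality \cite{Finner} for the read-$r$ families of Gavinsky et al.~\cite{GLSS}.

\section{Contention Resolution in Random Order}\label{sec:random}

Section~\ref{sec:share} presents the scheme and two lemmas, which hold for arbitrary hypergraphs and for both online models. We then prove Theorem~\ref{thm:random} in Section~\ref{sec:small} and Theorem~\ref{thm:rank} in Section~\ref{sec:allranks}.

\subsection{Sharing Rejections}\label{sec:share}

Throughout, $b$ is sufficiently large, $L:=\ln b$, and $z^+:=\max\{z,0\}$. By adding dummy one-vertex edges, which the scheme simulates, we may assume that $x(\delta(v))=b_v$ for all $v$. This preserves linearity.

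Every edge has an arrival time $t_e$. In random order the $t_e$ are independent and uniform in $[0,1]$; the scheme obtains them by assigning sorted uniform samples to the arriving edges. In adversarial order they are deterministic, and the dummy edges come last. Each vertex $v$ has a private random seed $\sigma_v$. Let $\cF_v$ be the $\sigma$-field generated by $\sigma_v$ and the pairs $(X_e,t_e)$ with $e\in\delta(v)$.

The scheme has a parameter $\eta\in[b^{-1/8},\frac12]$, and we put $\zeta:=48\sqrt{\eta L/b}$. Note that $\zeta\le\eta$. Whenever a vertex $v$ is fixed, we write
\[
B:=b_v,\quad N:=\sum_{e\in\delta(v)}X_e,\quad D:=N-B,\quad K:=4\sqrt{BL},\quad a:=4\sqrt{\eta BL}.
\]
Thus $v$ needs at least $D$ of its active edges to be rejected.

\paragraph{Tail bounds.} If $Y$ is a sum of independent indicators, the Chernoff bound states that
\begin{equation}\label{eq:chernoff}
\Pr[Y\ge\E Y+z],\ \Pr[Y\le\E Y-z]\ \le\ \exp\Big(-\frac{z^2}{2\E Y+z}\Big).
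\end{equation}
In particular, if $|\E Y-\nu|\le2$ and $\nu\ge\sqrt b$, then
\begin{equation}\label{eq:typical}
\Pr\big[\,|Y-\nu|>4\sqrt{\nu L}\,\big]\le2b^{-3}.
\end{equation}
Functions $Y_1,\dots,Y_n$ of independent random variables are \emph{read-$r$} if each variable influences at most $r$ of them. Finner's inequality \cite{Finner} states that non-negative read-$r$ functions satisfy $\E\prod_iY_i\le\prod_i(\E Y_i^r)^{1/r}$. Suppose that $Y_i\in[0,1]$ and $\nu=\sum_i\E Y_i$. Apply the inequality to $e^{-sY_i}$ and use $e^{-z}\le1-z+z^2/2$ for $z\ge 0$. This gives $\E e^{-s\sum_iY_i}\le e^{-s\nu+rs^2\nu/2}$ for $s\ge0$. With $s=z/(r\nu)$ we get
\begin{equation}\label{eq:read}
\Pr\Big[\sum_iY_i\le\nu-z\Big]\le\exp\Big(-\frac{z^2}{2r\nu}\Big).
\end{equation}

\paragraph{Requests.} A \emph{request system} with \emph{mean} $\mu(\cdot)$ and \emph{spread} $\Lambda$ consists of random variables $r_{v,e}$, for $v\in e\in E$, with the following properties.
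\begin{enumerate}
\item[(R1)] $r_{v,e}$ is known when $e$ arrives. It is a function of $t_e$, $\sigma_v$, and the pairs $(X_f,t_f)$ with $f\ne e$ and $f\cap e=\{v\}$.
\item[(R2)] $\E[r_{v,e}\mid t_e]\le\mu(t_e)$.
\item[(R3)] $0\le r_{v,e}\le(\Lambda-1)\mu(t_e)$.
\end{enumerate}
In a linear hypergraph, (R1) lets $r_{v,e}$ depend on all earlier edges of $\delta(v)$. We calibrate the requests by setting
\[
g_{v,e}:=r_{v,e}+\mu(t_e)-\E[r_{v,e}\mid t_e].
\]
Then $r_{v,e}\le g_{v,e}\le\Lambda\mu(t_e)$ and $\E[g_{v,e}\mid t_e]=\mu(t_e)$. Given a \emph{group size} $j$, we split each edge $e$ into at most $\lceil k/j\rceil$ groups of at most $j$ vertices. The \emph{dumping factor} of the system is
\[
\sum_{\text{groups }P\text{ of }e}\ \mu(t_e)\prod_{v\in P}\frac{g_{v,e}}{\mu(t_e)},
\]
which we read as $0$ if $\mu(t_e)=0$. The main case is $j=k$, with a single group.

\begin{lemma}\label{lem:product}
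The dumping factor of $e$ is at most $\lceil k/j\rceil\mu(t_e)\Lambda^j$, and its expectation is at most $\lceil k/j\rceil\,\E\mu(t_e)$. For each $v\in e$, its conditional expectation given $\cF_v$ is at least $r_{v,e}$.
\end{lemma}

\begin{proof}
The first claim follows from $g_{v,e}\le\Lambda\mu(t_e)$. Now condition on $t_e$. By (R1), the variables $g_{u,e}$, $u\in e$, depend on disjoint sets of independent variables. Hence every product has expectation $1$, which proves the second claim. For $u\ne v$, the edges that determine $g_{u,e}$ do not contain $v$. So these variables remain independent, with mean $\mu(t_e)$, after conditioning on $\cF_v$. The group containing $v$ therefore contributes $g_{v,e}\ge r_{v,e}$ in conditional expectation, and the other groups contribute non-negative amounts. \qed
\end{proof}

\paragraph{The algorithm.} We fix one or more request systems, and let $\pi_e$ be the sum of their dumping factors for $e$. When $e$ arrives, we do the following.
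\begin{enumerate}
\item With a fresh coin, \emph{dump} $e$ with probability $\zeta+\pi_e$.
\item Accept $e$ if it is active, it is not dumped, and all its vertices have capacity left.
\end{enumerate}
The next lemma gives conditions under which the capacity test almost never fails. For a fixed vertex $v$, let $G:=\sum_{e\in\delta(v)}X_e\,\E[\pi_e\mid\cF_v]$.

\begin{lemma}\label{lem:main}
Let $k\le b^{1/16}$ and $d\ge1$. Suppose that always $\pi_e\le\pi^*$, where $\pi^*\le\eta$ and $kd(\pi^*)^2\le\eta$. Suppose also that for every $v$ and $e\in\delta(v)$, conditioned on $X_e=1$, the following both hold with probability at least $1-b^{-2}$:
\begin{enumerate}
\item[(i)] $G\ge\min\{D,K\}-3a$;
\item[(ii)] every vertex $u\ne v$ lies in at most $dB/b$ active edges of $\delta(v)$.
\end{enumerate}
Then the loss is at most $\max_e\E\pi_e+\zeta+1/b$.
\end{lemma}

In a linear hypergraph, (ii) always holds with $d=1$.

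\begin{proof}
Fix $e$ and condition on $X_e=1$. As $\pi_e$ does not depend on $X_e$, the edge is dumped with probability $\zeta+\E\pi_e$. Say that $v$ \emph{overflows} if fewer than $D$ active edges of $\delta(v)$ are dumped. If $e$ is rejected without being dumped, then some $v\in e$ overflows. So it is enough to show that a fixed $v\in e$ overflows with probability at most $2b^{-2}$.

By \eqref{eq:typical}, $|D|\le K$ with probability at least $1-2b^{-3}$. Condition on an outcome of $\cF_v$ for which this, (i) and (ii) hold. Then $B/2\le N\le2B$. Put $\Delta:=\zeta B/8$, so that $2\Delta\ge3a$ and $\Delta^2=36\eta LB^2/b$. The expected number of dumped active edges of $\delta(v)$ is
\[
G+\zeta N\ \ge\ D-3a+4\Delta\ \ge\ D+2\Delta .
\]

First consider the variables $\pi_f/\pi^*$ for the active edges $f\in\delta(v)$. They are functions of the seeds $\sigma_u$ with $u\ne v$ and of the pairs $(X_h,t_h)$ with $v\notin h$. The seed $\sigma_u$ influences $\pi_f$ only if $u\in f$, and the pair $(X_h,t_h)$ only if $h$ meets $f$. By (ii), the family is read-$(kdB/b)$. Its sum has mean at most $2B$, so \eqref{eq:read} gives
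\[
\Pr\Big[\sum_{f\in\delta(v)}X_f\pi_f\le G-\Delta\Big]\le\exp\Big(-\frac{(\Delta/\pi^*)^2}{4kdB^2/b}\Big)=\exp\Big(-\frac{9\eta L}{kd(\pi^*)^2}\Big)\le b^{-9}.
\]
Next condition also on all the $\pi_f$. The number of dumped active edges of $\delta(v)$ is now a sum of independent indicators with mean at most $(\zeta+\pi^*)N\le4\eta B$. By \eqref{eq:read} with $r=1$, it falls short of this mean by $\Delta$ with probability at most $\exp(-\Delta^2/(8\eta B))\le b^{-4}$. If neither deviation occurs, at least $D$ active edges are dumped. In total, $v$ overflows with probability at most $b^{-2}+2b^{-3}+b^{-9}+b^{-4}\le2b^{-2}$. \qed
\end{proof}

\subsection{An Optimal Scheme for Small Rank}\label{sec:small}

We now turn to random order. Call an edge \emph{early} if $t_e\le1-\eta$, and \emph{late} otherwise. Each vertex measures its surplus on the early edges and sheds it on the late ones. For a fixed vertex $v$, let $N'$ and $N''$ be the numbers of active early and active late edges in $\delta(v)$, and put
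\[
S:=\frac{N'-(1-\eta)B}{\sqrt B},\qquad I:=\lceil4\sqrt L\rceil .
\]
We call $v$ \emph{typical} if $S\le I$ and $|N''-\eta B|\le a$. By \eqref{eq:typical}, this has probability at least $1-4b^{-3}$, even conditioned on one edge being active.

\begin{lemma}\label{lem:late}
Let $z:=S-a/\sqrt B$. Suppose that $v$ is typical, and that $\E[\pi_e\mid\cF_v]\ge z^+/(\eta\sqrt B)$ for every active late edge $e\in\delta(v)$. Then $G\ge D-3a$.
\end{lemma}

\begin{proof}
Since $z^+\le I\le\eta\sqrt B$, we have
\[
G\ \ge\ (\eta B-a)\frac{z^+}{\eta\sqrt B}\ \ge\ z\sqrt B-a\ =\ S\sqrt B-2a .
\]
On the other hand, $D=S\sqrt B+N''-\eta B\le S\sqrt B+a$. \qed
\end{proof}

The constant in Theorem~\ref{thm:random} comes from the following standard estimate.

\begin{lemma}\label{lem:poisson}
Let $Y$ be a sum of independent indicators with $\E Y\le B$. Then $\E(Y-\E Y)^+\le\sqrt{B/(2\pi)}$.
\end{lemma}

\begin{proof}
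Replacing an indicator by a Poisson variable with the same mean cannot decrease the expectation of a convex function of $Y$. Neither can adding an independent centered Poisson variable. So the expectation is at most $\E(Z-B)^+$, where $Z$ is Poisson with mean $B$. This equals $B\beta_B$, which is at most $\sqrt{B/(2\pi)}$ by Stirling's formula. \qed
\end{proof}

\paragraph{Small and large surpluses.} Let $H$ be linear, $k\le b^{1/16}$ and $\eta:=b^{-1/8}$. Fix an integer $s$ with $1\le s\le I$. Large values of $S$ are rare, so they cannot be shared among many vertices. We therefore cut the surplus into layers, and use smaller groups for higher layers. All requests and means are $0$ on early edges. On late edges they are as follows.
\begin{itemize}
\item The \emph{base system} has $r_{v,e}=\min\{s,S^+\}/(\eta\sqrt B)$, mean $1/(\eta\sqrt{2\pi b})$, spread $4s$, and group size $k$.
\item For $s\le i<I$, \emph{layer $i$} has $r_{v,e}=\min\{1,(S-i)^+\}/(\eta\sqrt B)$, mean $\mu_i=e^{-i^2/3}/(\eta\sqrt b)$, spread $\Lambda_i=1+e^{i^2/3}$, and group size $j_i=\lceil L/(16i^2)\rceil$.
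\end{itemize}
Given that $e$ is late, $N'$ is a sum of independent indicators over $\delta(v)\setminus\{e\}$, with mean at most $(1-\eta)B$. So (R1) holds. Property (R2) follows from Lemma~\ref{lem:poisson} for the base system. For layer $i$ it follows from \eqref{eq:chernoff}, which bounds the probability of $S>i$ by $e^{-i^2/3}$. Property (R3) is immediate.

\begin{lemma}\label{lem:layers}
Together, the layers contribute at most $2Ib^{-1/4}$ to $\pi_e$, and they contribute $O\big((1+k/L)e^{-s^2/4}/\sqrt b\big)$ to $\E\pi_e$.
\end{lemma}

\begin{proof}
We have $\mu_i\Lambda_i\le2b^{-3/8}$. Since $\Lambda_i\le e^{i^2}$, we also have $\Lambda_i^{j_i-1}\le b^{1/16}$. By Lemma~\ref{lem:product}, layer $i$ contributes at most $k\mu_i\Lambda_i^{j_i}\le2b^{-1/4}$. An edge is late with probability $\eta$, so the expected contribution of all layers is at most
\[
\sum_{i\ge s}\eta\mu_i\lceil k/j_i\rceil\ \le\ \frac1{\sqrt b}\sum_{i\ge s}e^{-i^2/3}\Big(1+\frac{16ki^2}{L}\Big).
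\]
The claim follows from $e^{-i^2/3}\le e^{-s^2/4}e^{-i^2/12}$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:random}]
Let $s:=\min\{I,\lfloor b^{1/(8k)}/4\rfloor\}$. Since $k=o(L)$, we have $s\to\infty$. The base system contributes at most $b^{-3/8}(4s)^k\le b^{-1/4}$ to $\pi_e$, and at most $1/\sqrt{2\pi b}$ to $\E\pi_e$. So we may take $\pi^*=3Ib^{-1/4}$ and $d=1$ in Lemma~\ref{lem:main}.

The requests of $v$ for a late edge add up to $\min\{I,S^+\}/(\eta\sqrt B)$. By Lemmas~\ref{lem:product} and~\ref{lem:late}, condition (i) holds whenever $v$ is typical. Lemmas~\ref{lem:main} and~\ref{lem:layers} now bound the loss by
\[
\frac1{\sqrt{2\pi b}}+O\Big(\frac{e^{-s^2/4}}{\sqrt b}\Big)+\zeta+\frac1b=\frac{1+o(1)}{\sqrt{2\pi b}} .
\]
An offline scheme can simulate a random order, so the same bound holds offline.

For the lower bound, take a star with $n$ edges, all capacities $b$, and $x_e=b/n$. Any scheme rejects at least $(N-b)^+$ of the $N$ active edges. Its loss is therefore at least $\E(N-b)^+/b$, which tends to $\beta_b$ as $n\to\infty$. \qed
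\end{proof}

\subsection{Tight Bounds for Every Rank}\label{sec:allranks}

\begin{proof}[of Theorem~\ref{thm:rank}, upper bound]
Suppose first that $k\le b^{1/16}$, and let $s:=\lceil2\sqrt{\ln(2+k/L)}\rceil\le I$. We keep the layers. We replace the base system by one with zero requests, mean $s/(\eta\sqrt b)$ on late edges, spread $1$ and group size $k$. Its dumping factor on late edges is the constant $s/(\eta\sqrt b)$, which is at least $\min\{s,S^+\}/(\eta\sqrt B)$. Hence Lemma~\ref{lem:main} applies as before, with the same $\pi^*$. As $(1+k/L)e^{-s^2/4}\le1$, the loss is $O(s/\sqrt b)$.

If $k>b^{1/16}$, then $\ln(2+k/L)=\Theta(\ln k)$ and the classical scheme suffices. We may assume that $\xi:=6\sqrt{(\ln k)/b}$ is less than $1$. Dump each edge independently with probability $\xi$, and accept the other active edges when they fit. By \eqref{eq:chernoff}, a given vertex of $e$ is filled by other edges with probability at most $e^{-\xi^2b/3}=k^{-12}$. So the loss is at most $\xi+k^{-11}=O(\xi)$. \qed
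\end{proof}

The lower bound rests on the following observation. When $k$ is much larger than $\log b$, almost no edge contains more than its expected share of overloaded vertices, so there is little to gain from choosing which edges to reject.

\begin{proof}[of Theorem~\ref{thm:rank}, lower bound]
For $k<30L$ the star suffices, so let $k\ge30L$. The edges of our hypergraph are the points of the grid $\{1,\dots,2b\}^k$. The vertices are the axis-parallel lines, and each point is incident to the $k$ lines through it. This hypergraph is linear, and $|V|=k|E|/(2b)$. Let all capacities be $b$ and all $x_e=\frac12$. Put
\[
t:=\Big\lfloor\min\Big\{\frac b4,\sqrt{\frac b8\ln\frac k{15L}}\Big\}\Big\rfloor .
\]
Call a vertex \emph{overloaded} if it has at least $b+t$ active edges, and let $p$ be the probability of this event. For integers $0\le t\le b/4$ one has $p\ge\frac1{15}e^{-8t^2/b}$ \cite[Proposition~7.3.2]{MV}. Hence $pk\ge L$.

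Let $h_e$ be the number of overloaded vertices of $e$. Two lines through $e$ have no other common point. So, given $X_e=1$, the variable $h_e$ is binomial with $k$ trials and success probability at most $2p$. Using $z^+\le2^z$, we get
\[
\E\big[(h_e-12pk)^+\mid X_e=1\big]\le e^{2pk}\,2^{-12pk}\le e^{-6pk}\le b^{-6}.
\]
Let $R$ be the set of active edges rejected by an offline scheme with loss $\lambda$. Every overloaded vertex lies in at least $t$ edges of $R$. Therefore
\[
tp|V|\ \le\ \E\sum_{e\in R}h_e\ \le\ 12pk\,\E|R|+\E\sum_{e\in E}X_e(h_e-12pk)^+\ \le\ \big(12pk\lambda+b^{-6}\big)\frac{|E|}2 .
\]
It follows that $\lambda\ge t/(12b)-b^{-6}$, which is of the claimed order. \qed
\end{proof}

\section{Contention Resolution in Adversarial Order}\label{sec:adv}

In this section we prove Theorem~\ref{thm:adv}. The lower bound comes from a star. For the upper bound we can no longer postpone all rejections, because the last edges would bear the whole loss. Instead, every vertex runs a private copy of the optimal single-vertex scheme, and asks for the rejections of this copy to be carried out a little later.

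Let $q:=\lfloor b^{1/(8k)}\rfloor$ and $\eta:=1/q$. The assumption $2\le k\le L/(20\ln L)$ gives $L^2\le q\le b^{1/16}$.

\paragraph{Subroutine for vertices.} Fix $v$, and put $m:=B/q^2$ and $M:=qm=\eta B$. Split $\delta(v)$ into $q^2$ \emph{blocks}: edge $e$ is in block $j$ if the load of the edges of $\delta(v)$ up to and including $e$ lies in $((j-1)m,jm]$. Each block has load between $m-1$ and $m+1$. The first $h:=q^2-q$ blocks form the \emph{head}. The others form the \emph{tail}, whose load lies in $[M,M+1)$.

Vertex $v$ runs the scheme of \cite{JMZ} with capacity $B$ on $\delta(v)$, using the seed $\sigma_v$. This private run sees the true values $X_e$ and ignores the decisions of the actual algorithm. Its loss is at most $\alpha_B\le\alpha_b$. Let $R_j$ be the number of active edges that it rejects in block $j$, and let $A$ be the number of edges that it accepts in the head. Let $T$ be the number of active edges in the tail. At the end of the head, the predicted number of further rejections needed is
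\[
P:=(A+M-B)^+ .
\]

\paragraph{Dumping factors.} We use one request system, with group size $k$ and
\[
r_{v,e}:=\begin{cases}
0&\text{if $e$ is in block $1$},\\
\min\{R_j,K\}/m&\text{if $e$ is in block $j+1$, where $1\le j<h$},\\
(\min\{R_h,K\}+\min\{P,K\})/M\quad&\text{if $e$ is in the tail}.
\end{cases}
\]

\begin{lemma}\label{lem:advsystem}
These requests form a system with mean $\mu:=(1+2/q)\alpha_b$ and spread $q^3$.
\end{lemma}

\begin{proof}
A request depends only on $\sigma_v$ and on earlier blocks, so (R1) holds. We have $\E R_j\le\alpha_b(m+1)$. The private run accepts at most $B$ edges, so it rejects at least $(A+T-B)^+$ active edges of the tail. The variable $T$ is independent of $A$, and $\E T\ge M$. By Jensen's inequality,
\[
\E P\ \le\ \E(A+T-B)^+\ \le\ \alpha_b(M+1).
\]
Thus $\E r_{v,e}$ is at most $\alpha_b(1+1/m)$ in the head and at most $\alpha_b(1+1/q+2/M)$ in the tail. As $m\ge2q$, this proves (R2). Finally, \eqref{eq:alpha} gives
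\[
r_{v,e}\ \le\ K/m\ =\ 4q^2\sqrt{L/B}\ \le\ 12q^2\sqrt L\,\mu\ \le\ (q^3-1)\mu,
\]
which is (R3). \qed
\end{proof}

\paragraph{Analysis.} It remains to check that the requests cover the excess of $v$.

\begin{lemma}\label{lem:advenough}
Conditioned on any one edge being active, $G\ge\min\{D,K\}-2a$ with probability at least $1-b^{-2}$.
\end{lemma}

\begin{proof}
Let $\theta:=4\sqrt{L/m}$. By \eqref{eq:typical}, with probability at least $1-2q^2b^{-3}\ge1-b^{-2}$, every block of the head has at least $(1-\theta)m$ active edges, and $|T-M|\le4\sqrt{ML}=a$. Assume that this happens. Then also $T\ge(1-\theta)M$. By Lemma~\ref{lem:product},
\[
G\ \ge\sum_{e\in\delta(v)}X_er_{v,e}\ \ge\ (1-\theta)\Big(\sum_{j=1}^h\min\{R_j,K\}+\min\{P,K\}\Big)\ \ge\ \min\Big\{\sum_{j=1}^hR_j+P,\ K\Big\}-\theta K .
\]
Since $N=A+\sum_{j\le h}R_j+T$, we have
\[
\sum_{j=1}^hR_j+P\ \ge\ \sum_{j=1}^hR_j+A+M-B\ =\ D-(T-M)\ \ge\ D-a .
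\]
Moreover, $\theta K=16qL\le4\sqrt{BL/q}=a$, because $q\le b^{1/16}$. The lemma follows. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:adv}]
By Lemmas~\ref{lem:product} and~\ref{lem:advsystem}, $\E\pi_e\le\mu$ and $\pi_e\le\mu q^{3k}\le2b^{-1/8}$. So Lemma~\ref{lem:main} applies with $\pi^*=2b^{-1/8}$ and $d=1$; condition (i) is given by Lemma~\ref{lem:advenough}. The loss is at most
\[
\Big(1+\frac2q\Big)\alpha_b+48\sqrt{\frac L{qb}}+\frac1b\ =\ \alpha_b+O\Big(\sqrt{\frac L{qb}}\Big).
\]
This is the stated bound. It equals $(1+o(1))\alpha_b$ by \eqref{eq:alpha}, since $q\ge L^2$. \qed
\end{proof}

\section{Contention Resolution with Parallel Edges}\label{sec:parallel}

In this section we prove Theorem~\ref{thm:parallel}, taking $b$ large in terms of $k$ and $\eps$. In its first part, the lower bound again comes from a star. For the upper bound, we restore the independence of the requests for $e$ by letting each vertex ignore the edges that it shares with another vertex of $e$.

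\paragraph{The algorithm.} Let $\kappa:=b^{1-\eps}$ and $\eta:=b^{-\eps/4}$. For $v\in e$, let $C_{v,e}$ consist of $e$ and all edges of $\delta(v)$ that contain a second vertex of $e$. By assumption, $x(C_{v,e})\le k\kappa$. Let $Y_{v,e}$ be the number of active early edges in $\delta(v)\setminus C_{v,e}$, and put $S_e:=(Y_{v,e}-\E Y_{v,e})/\sqrt B$. We use the requests
\[
r_{v,e}:=\min\{I,S_e^+\}/(\eta\sqrt B)
\]
on late edges, and $0$ on early edges, with group size $k$. Property (R1) holds by construction. By Lemma~\ref{lem:poisson}, this is a request system with mean $1/(\eta\sqrt{2\pi b})$ on late edges and spread $4I$. Hence $\E\pi_e\le1/\sqrt{2\pi b}$ and $\pi_e\le\pi^*:=(4I)^k/(\eta\sqrt b)$. With $d:=3k\kappa$, we have $\pi^*\le\eta$ and
\[
kd(\pi^*)^2=3k^2(4I)^{2k}\eta^2\le\eta .
\]

\paragraph{Analysis.} We verify (i) and (ii) of Lemma~\ref{lem:main}. Fix $v$, and condition on one edge of $\delta(v)$ being active. Call $e\in\delta(v)$ \emph{bad} if $C_{v,e}$ contains more than $dB/b$ active edges, or if $(S-S_e)\sqrt B>a$. The quantity $(S-S_e)\sqrt B$ is the number of active early edges in $C_{v,e}$, minus the unconditional mean of this number.

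Condition also on $X_e=1$. Both counts are then sums of independent indicators, and the two conditionings have raised their means by at most $2$. Apply \eqref{eq:chernoff} with $z=k\kappa B/b$ and with $z=a-2$, respectively. Since
\[
\kappa B/b\ge B^{1/2},\qquad a\ge B^{7/16},\qquad a^2/\kappa\ge B^{3\eps/4},
\]
the edge $e$ is bad with probability at most $B^{-4}$. The expected number of active edges at $v$ is at most $B+1$. So, with probability at least $1-2b^{-3}$, no active edge is bad.

Suppose that no active edge is bad and that $v$ is typical; this has probability at least $1-6b^{-3}$. If $u\ne v$ lies in an active edge $e\in\delta(v)$, then all edges containing $u$ and $v$ belong to $C_{v,e}$. This gives (ii). Moreover, $\min\{I,S_e^+\}\ge(S-a/\sqrt B)^+$ for every active $e\in\delta(v)$, so Lemmas~\ref{lem:product} and~\ref{lem:late} give (i). By Lemma~\ref{lem:main}, the loss is at most $1/\sqrt{2\pi b}+\zeta+1/b=(1+o(1))/\sqrt{2\pi b}$.

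\paragraph{Unrestricted multigraphs.} Take a cycle on the vertices $1,2,3,4$, with all capacities $b$. Replace each of its edges by $b^2$ parallel edges of probability $1/(2b)$. Let $D_i$ be the number of active edges at vertex $i$, minus $b$. Opposite vertices have no common edge, and the total load is $2b$. So an offline scheme with loss $\lambda$ satisfies
\[
2b\lambda\ \ge\ \E\max\{D_1^++D_3^+,\ D_2^++D_4^+\}.
\]
By the central limit theorem, $(D_i/\sqrt b)_i$ converges in distribution to $(Z_i)_i$. Here $Z_i=Y_{i-1}+Y_i$, indices are taken modulo $4$, and the $Y_i$ are independent centered normal variables of variance $\frac12$. Put $U:=Z_1^++Z_3^+$ and $W:=Z_2^++Z_4^+$, so that $\E U=\E W=2/\sqrt{2\pi}$. By Fatou's lemma,
\[
\liminf_{b\to\infty}\lambda\sqrt b\ \ge\ \frac12\,\E\max\{U,W\}\ =\ \frac1{\sqrt{2\pi}}+\frac14\,\E|U-W| .
\]
The last term is positive, because $U\ne W$ in a neighborhood of $(Y_1,\dots,Y_4)=(1,1,-1,-1)$. This completes the proof of Theorem~\ref{thm:parallel}.

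\appendix
\section{Computing the Calibration}\label{app}

The only non-trivial computation in our schemes is that of $\E[r_{v,e}\mid t_e]$. A vertex with $b_v\ge|\delta(v)|$ imposes no constraint and can be removed from its edges. We may therefore assume that $b_v\le|E|$, so only polynomially many dummy edges are needed.

In random order, each request for a late edge is an explicit function of a sum of independent indicators with means $(1-\eta)x_f$. The distribution of this sum is obtained by repeated convolution.

In adversarial order, we take as given the constants $\alpha_B$, for which \cite{JMZ} provides a numerical procedure. The scheme of \cite{JMZ} accepts an active edge with a probability that depends only on the values $x_f$ seen so far and on the number of edges it has accepted. Consider the pair consisting of this number and the number of rejections in the current block. It is a Markov chain with polynomially many states, and its distribution can be updated as the edges arrive. The expectations of $\min\{R_j,K\}$ and $\min\{P,K\}$ are read off from this distribution at the end of block $j$ and of the head, respectively, which is before they are needed.

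\end{document}
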